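\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\RAP}{\textsc{RecovAP}}
\newcommand{\BCSP}{\textsc{Binary CSP}}
\newcommand{\CCSP}{\textsc{Cubic CSP}}
\newcommand{\problem}[3]{\begin{quote}\textsc{#1}\\ \emph{Input:} #2\\ \emph{Question:} #3\end{quote}}

\title{A Second Look at the Recoverable Robust Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recoverable robust assignment problem asks for two perfect matchings $M_1,M_2$ of a bipartite graph on $2n$ vertices that share at least $k$ edges and have minimum cost $c_1(M_1)+c_2(M_2)$. Fischer, Hartmann, Lendl and Woeginger proved it W[1]-hard for $k$ and for $k'=n-k$. Their conditional lower bound on the exponent of the running time is the square root of the parameter.

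We sharpen this result in three ways. First, we remove the square root: for both parameters, the problem encodes binary constraint satisfaction with linearly many constraints. Under the Satisfiability Hypothesis this excludes running time $2^{k^{O(1)}}n^{O(k^{1-\varepsilon})}$, even on planar graphs, and the same running time for $k'$ on general graphs. Next, we settle the case left open in their work: the problem is W[1]-hard for $k'$ on planar graphs, even with maximum degree three and costs $0$ and $1$. Finally, for polynomially bounded integer costs we show that the optimal exponent lies, up to an additive constant, between the exponents of deciding and of counting for constraint satisfaction on cubic bipartite graphs. This gives a randomized algorithm that lowers the exponent from $2t$ to $0.28t+O(1)$, where $t=\min\{k,k'\}$.
\end{abstract}

\section{Introduction}

Let $G=(U\cup V,E)$ be a bipartite graph with $|U|=|V|=n$. Finding a cheapest perfect matching of $G$ is the classical \textsc{Assignment Problem}, which is solvable in polynomial time. In its recoverable version \RAP{}, the input contains two cost functions $c_1,c_2$ on $E$ and an integer $0\le k\le n$. A pair $(M_1,M_2)$ of perfect matchings is \emph{feasible} if $|M_1\cap M_2|\ge k$, and its cost is $c_1(M_1)+c_2(M_2)$. One may think of $M_1$ as a plan in which up to $k'=n-k$ edges can be replaced later; $k'$ is called the \emph{recoverability parameter}. The task is to find a cheapest feasible pair, or to decide whether some feasible pair meets a given cost threshold. We write the cost of an edge $e$ as $(c_1(e),c_2(e))$. Two restricted kinds of instances will be important.
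\begin{itemize}
\item In a \emph{0/1 instance}, $G$ is the complete graph $K_{n,n}$ and all costs are $0$ or $1$.
\item In a \emph{red-blue instance}, $G$ is any balanced bipartite graph, and every edge is either \emph{red}, with cost $(0,1)$, or \emph{blue}, with cost $(1,0)$.
\end{itemize}

\paragraph{Known and related results.}
Fischer, Hartmann, Lendl \& Woeginger~\cite{FHLW} prove that \RAP{} is W[1]-hard on 0/1 instances, both for $k$ and for $k'$. For $k$ they extend this to red-blue instances on planar graphs of maximum degree~$4$. They leave the planar case for $k'$ unresolved, and point out that a result of Gurjar et al.~\cite{Gurjar} rules out the natural crossing gadget. Their reductions turn an $\ell\times\ell$ instance of \textsc{Grid Tiling} into an instance with parameter $\Theta(\ell^2)$. Under the Exponential Time Hypothesis (ETH), this excludes running time $f(t)n^{o(\sqrt t)}$ for either parameter $t$. Their upper bounds come from enumeration, which takes time $n^{2t+O(1)}$. We know of no later improvement on either side. \c{S}eref, Ahuja \& Orlin~\cite{Seref} treat the case of a fixed $M_1$, and the approximability of closely related multistage matching problems is studied in~\cite{Bampis,Chimani}.

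Two recent preprints~\cite{Anthropic,OpenAI} report that ETH is false, so none of our theorems assumes it. We state hardness as explicit reductions, and derive running time bounds from the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns \& Hunt~\cite{SH}. It says that for no $\delta>0$ can CNF formulas of length $L$ be decided deterministically in time $O(2^{L^{1-\delta}})$. The reported algorithms do not contradict SH; see~\cite{MIT,Molter}.

\paragraph{Our contribution.}
Section~\ref{sec:linear} reduces binary constraint satisfaction with $m$ constraints to \RAP{} with $k=2m$, and to \RAP{} with $k'=4m$. All restrictions on graphs and costs from~\cite{FHLW} are preserved. Under SH, the reductions of~\cite{FHLW} exclude exponents $O(t^{1/2-\varepsilon})$, and ours exclude exponents $O(t^{1-\varepsilon})$, in both cases for algorithms with a leading factor $2^{t^{O(1)}}$. In view of enumeration, the power of $t$ is now best possible. In particular, planarity gives no square-root speed-up for the parameter $k$.

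Next, Section~\ref{sec:planar} proves that \RAP{} is W[1]-hard for $k'$ on planar graphs. This holds for red-blue instances of maximum degree~$3$, and the degree bound is optimal. With polynomially bounded costs, a quadratic parameter suffices, as it does in the non-planar reduction of~\cite{FHLW}.

Finally, Section~\ref{sec:cubic} identifies the problem that governs the exponent. For either parameter $t$, \RAP{} is at least as hard as deciding constraint satisfaction on cubic bipartite graphs with $2t$ vertices. With polynomially bounded integer costs, it is at most as hard as counting the solutions of such instances. The second reduction gives a randomized algorithm with exponent $t/3+o(t)+O(1)$, and a recent pathwidth bound of Gaspers~\cite{Gaspers} lowers this to $0.28t+O(1)$.

\section{Hardness with a Linear Parameter}\label{sec:linear}

We reduce from the following problem. It contains \textsc{Multicolored Clique}, and so it is W[1]-hard for the parameter $m$. Its use for avoiding a quadratic loss in the parameter goes back to Marx~\cite{Marx}.

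\problem{Binary CSP}
{Variables with domain $[d]$, and $m$ constraints $(x,y,R)$, where $x\ne y$ are variables and $\emptyset\ne R\subseteq[d]^2$ is given as a table. Every variable occurs in a constraint.}
{Is there an assignment $\sigma$ with $(\sigma(x),\sigma(y))\in R$ for every constraint $(x,y,R)$?}

For red-blue instances we always use the cost threshold $k$, which has a simple meaning. A \emph{$k$-split} of $G$ is a triple $(S,F_1,F_2)$, where $S$ is a matching with exactly $k$ edges, $F_1$ is a red perfect matching of $G-V(S)$, and $F_2$ is a blue perfect matching of $G-V(S)$.

\begin{lemma}\label{lem:split}
A red-blue instance has a feasible pair of cost at most $k$ if and only if it has a $k$-split. This remains true if $G$ is completed to $K_{n,n}$ by edges of cost $(1,1)$.
\end{lemma}
\begin{proof}
A $k$-split gives the pair $(S\cup F_1,S\cup F_2)$ of cost $k$. Conversely, a common edge costs $1$ if it belongs to $G$, and $2$ otherwise. A feasible pair of cost at most $k$ therefore has exactly $k$ common edges, all in $G$, and pays nothing else. So $M_1\setminus M_2$ is red and $M_2\setminus M_1$ is blue.
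\end{proof}

Both reductions use a variant of the selection gadget of~\cite{FHLW}. A \emph{selector} with $r$ lanes consists of two paths $h_1g_1h_2\dots g_{r-1}h_r$ and $h'_1g'_1h'_2\dots g'_{r-1}h'_r$, called \emph{rims}, and of disjoint paths of odd length from $h_i$ to $h'_i$ for $i\in[r]$, called \emph{lanes}. The edges of a lane are numbered $1,2,\dots$ starting at $h_i$. We put the vertices $g'_i$ and the first endpoint of every odd edge into $U$, and all other vertices into $V$. This is a bipartition.

A perfect matching of a selector contains either exactly the odd edges or exactly the even edges of each lane. In the first case the lane is \emph{active}. The vertices $g_i$ are matched to all but one of the vertices $h_i$, so exactly one lane is active. Conversely, every lane is active in some perfect matching, because deleting $h_i$ from its rim leaves two paths with an even number of vertices, and likewise for $h'_i$.

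Given a \BCSP{} instance, we take a selector $\Sigma_x$ for each variable $x$, with lanes indexed by $[d]$. We also take a selector $\Sigma_C$ for each constraint $C=(x,y,R)$, with lanes indexed by $R$. Lane $(a,b)$ of $\Sigma_C$ is \emph{tied} to lane $a$ of $\Sigma_x$ and to lane $b$ of $\Sigma_y$. The instance is satisfiable if and only if one lane per selector can be activated so that
\begin{equation}\label{eq:tied}
\text{both lanes tied to an active constraint lane are active.}
\end{equation}

The plan is to let $M_1$ choose the variable lanes and $M_2$ the constraint lanes, and to check each tie by one common edge. The two matchings do not interact away from their common edges, so variable lanes can cross constraint lanes without raising the parameter. Our crossings are those of~\cite{FHLW}, lengthened so that they cannot contain a common edge.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,v/.style={circle,draw,fill=white,inner sep=1.6pt}]
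\begin{scope}
\draw[red] (-0.8,0)--(1.8,0); \draw[blue] (0,0.8)--(0,-1.8);
\draw[red,line width=2pt] (0,0)--(1,0); \draw[blue,line width=2pt] (0,0)--(0,-1);
\draw[dotted,thick] (1,0) to[bend left=45] (0,-1);
\node[v,label=above left:$p$] at (0,0) {};
\node[v,label=above:$q$] at (1,0) {};
\node[v,label=left:$q'$] at (0,-1) {};
\node at (-1,-1.9) {(a)};
\end{scope}
\begin{scope}[xshift=4.6cm]
\draw[red] (-0.8,0)--(0,0) (0.8,-0.8)--(1.8,-0.8);
\draw[blue] (0,0.8)--(0,0) (0.8,-0.8)--(0.8,-1.8);
\draw[red,line width=2pt] (0,0)--(0.8,-0.8);
\node[v,label=above left:$p$] at (0,0) {};
\node[v,label=above right:{$q=q'$}] at (0.8,-0.8) {};
\node at (-1,-1.9) {(b)};
\end{scope}
\begin{scope}[xshift=10.4cm,yshift=-0.5cm]
\draw (-1,0)--(-0.7,-0.7)--(0,-1)--(1,0)--(0.7,0.7)--(0,1)--cycle;
\draw (-0.7,-0.7)--(0.7,0.7);
\draw (-1,0)--(-1.5,0) (1,0)--(1.5,0) (0,1)--(0,1.5) (0,-1)--(0,-1.5);
\node[v,label=above left:$p_W$] at (-1,0) {};
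\node[v,label=below right:$p_S$] at (0,-1) {};
\node[v,label=below right:$p_E$] at (1,0) {};
\node[v,label=above left:$p_N$] at (0,1) {};
\node[v,label=below left:$z$] at (-0.7,-0.7) {};
\node[v,label=above right:$z'$] at (0.7,0.7) {};
\node at (-2,-1.4) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A crossing of two lanes in Theorem~\ref{thm:k}. Odd edges are thick, and the lock is dotted. (b) A tie edge. (c) The gadget of a grid node in Theorem~\ref{thm:planar}, before subdivision.}
\label{fig}
\end{figure}

\begin{theorem}\label{thm:k}
\BCSP{} with $m$ constraints reduces in polynomial time to \RAP{} with $k=2m$. The resulting instance can be taken to be a red-blue instance on a planar graph of maximum degree~$4$, or a 0/1 instance.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:split}, it suffices to build a planar red-blue graph of maximum degree~$4$ that has a $k$-split exactly when~\eqref{eq:tied} can be met.

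Draw each selector as a band of parallel lanes that follows the boundary of a long thin rectangle. The band stops just short of closing up, so that its two rims face each other across a small gap. The rectangles of the variables are horizontal and pairwise disjoint. Those of the constraints are vertical and pairwise disjoint. Every horizontal rectangle crosses every vertical one, away from the gaps. Thus each variable lane crosses each constraint lane in four points, and there are no other crossings.

Place the vertices on each lane so that its odd edges alternate between \emph{spacers} and \emph{crossing edges}, beginning and ending with a spacer. There is one short crossing edge for each crossing point of the lane, and it starts at that point. A crossing point thereby becomes a vertex $p$ of two selectors, with an odd edge $pq$ of the variable lane and an odd edge $pq'$ of the constraint lane. These two edges are consecutive around $p$. For each pair of tied lanes, choose one of their crossing points and identify $pq$ with $pq'$ there. We call the result a \emph{tie edge}; see Figure~\ref{fig}(b). All edges of variable selectors, including the tie edges, are red. The other selector edges are blue.

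A vertex that lies in only one selector sees only one color. These vertices fall into disjoint pairs of three kinds:
\begin{itemize}
\item the two ends of a spacer;
\item the vertices $g_i$ and $g'_i$ of a selector;
\item the vertices $q$ and $q'$ at a crossing without a tie edge.
\end{itemize}
Join each pair by a \emph{lock}. This is an alternately colored path with $2k+1$ or $2k+2$ new inner vertices, whose edge at either end has the color missing there. In the first two cases the ends miss the same color and lie on opposite sides, and the lock has odd length. In the third case they miss different colors and lie on the same side, and the lock has even length. So the graph is bipartite.

The locks can be drawn along the spacer, across the gap, and along the path $qpq'$, respectively. So the graph is planar. Its maximum degree is~$4$ and its size is polynomial. It is balanced, because perfect matchings of the variable selectors and the red lock edges together form a perfect matching.

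Suppose that the selectors have perfect matchings satisfying~\eqref{eq:tied}. Let $S$ consist of the $2m$ tie edges on the active constraint lanes. By~\eqref{eq:tied}, they also belong to the matchings of the variable selectors. Let $F_1$ consist of the other matching edges of the variable selectors and of all red lock edges. Let $F_2$ consist of the other matching edges of the constraint selectors and of all blue lock edges. Inactive lanes contribute only even edges, so $F_2$ contains no tie edge. Hence $(S,F_1,F_2)$ is a $k$-split.

Now let $(S,F_1,F_2)$ be any $k$-split. An edge of a lock is the only edge of its color at both of its endpoints. If one endpoint lies in $V(S)$, then so does the other, since otherwise it could not be matched in that color. Hence $V(S)$ contains all vertices of a lock or none. As $|V(S)|=2k$, it contains none. Every edge other than a tie edge has an endpoint on a lock, so $S$ consists of tie edges.

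All red edges at vertices of $\Sigma_x$ belong to $\Sigma_x$. Thus $S\cup F_1$ restricts to a perfect matching of each $\Sigma_x$. In the same way, $S\cup F_2$ restricts to a perfect matching of each $\Sigma_C$. The two tie edges on the active lane of $\Sigma_C$ are not blue, so they lie in $S$. The variable lanes through them are therefore active, which is~\eqref{eq:tied}.
\end{proof}

For the recoverability parameter, both matchings make all the choices together, and a tie is checked by an exchange along a $4$-cycle. As in~\cite{FHLW}, long paths keep the matchings from differing elsewhere.

\begin{theorem}\label{thm:kprime}
\BCSP{} with $m$ constraints reduces in polynomial time to 0/1 instances of \RAP{} with $k'=4m$.
\end{theorem}
\begin{proof}
Take the selectors to be disjoint. For each pair of tied lanes, choose an odd edge $pq$ on the variable lane and an odd edge $p'q'$ on the constraint lane, with $p,p'\in U$. Make the lanes long enough that the chosen edges on a lane have distance more than $2k'$ from each other and from its ends. Give $p'q'$ the cost $(0,1)$, and add the edges $pq'$ and $p'q$ with cost $(1,0)$. The four edges form a \emph{square}. All other selector edges cost $(0,0)$, all remaining edges of $K_{n,n}$ cost $(1,1)$, and the threshold is~$0$.

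If~\eqref{eq:tied} can be met, let $M_1$ be the corresponding perfect matching of the selectors. The $2m$ squares on active constraint lanes are $M_1$-alternating. Exchanging along them gives a matching $M_2$ with $c_2(M_2)=0$ and $|M_1\setminus M_2|=4m$.

Conversely, let $(M_1,M_2)$ be feasible and of cost~$0$. Then $M_1$ uses only selector edges, and so it activates one lane per selector. A chosen edge $p'q'$ of an active constraint lane lies in $M_1\setminus M_2$. It therefore lies on an $M_1$-$M_2$-alternating cycle of length at most $2k'$. This cycle has no $(1,1)$ edge. If it left the square of $p'q'$, it would have to follow a lane for more than $2k'$ edges. So the cycle is the square, and $pq\in M_1$. This is~\eqref{eq:tied}.
\end{proof}

Both reductions give $n=(md)^{O(1)}$, so they preserve the exponent of the running time up to constant factors.

\begin{corollary}\label{cor:SH}
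Assume SH, and let $0<\varepsilon<1$.
\begin{enumerate}
\item \RAP{} has no $2^{k^{O(1)}}n^{O(k^{1-\varepsilon})}$-time algorithm. This holds for 0/1 instances, and for red-blue instances on planar graphs of maximum degree~$4$.
\item \RAP{} has no $2^{(k')^{O(1)}}n^{O((k')^{1-\varepsilon})}$-time algorithm, even for 0/1 instances.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $t$ be the parameter in question, and suppose that time $2^{O(t^c)}n^{O(t^{1-\varepsilon})}$ suffices, where $c\ge1$. A CNF formula of length $L$ can be turned into an equisatisfiable 3-CNF formula with $M=O(L)$ clauses. Put $r=\lceil M^{1/(2c)}\rceil$. A standard encoding (Lemma~\ref{lem:sat} in Appendix~\ref{app:sat}) gives an equivalent \BCSP{} instance with $m=O(r\log^2r)$ and $d=2^{O(M/r)}$. Theorem~\ref{thm:k} or~\ref{thm:kprime} turns it into a \RAP{} instance with $t=O(r\log^2r)$ and $\log n=O(M/r)$. The logarithm of the total running time is at most $(M^{1/2}+M^{1-\varepsilon/(2c)})(\log M)^{O(1)}$. This contradicts SH.
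\end{proof}

For a literal comparison with~\cite{FHLW}, recall that under ETH, \BCSP{} has no $f(m)d^{o(m/\log m)}$-time algorithm~\cite{Marx}. Our reductions thus replace $\sqrt t$ by $t/\log t$ in each of the ETH bounds stated there.

\section{Planar Graphs and the Recoverability Parameter}\label{sec:planar}

When $k'$ is small, the two matchings agree almost everywhere, and the crossings of Section~\ref{sec:linear} are no longer available. We start instead from the following problem, which is W[1]-hard for the parameter $\ell$~\cite[Section~14.4]{Cygan}.

\problem{Grid Tiling with $\le$}
{Integers $\ell,d$ and nonempty sets $Q_{i,j}\subseteq[d]^2$ for $i,j\in[\ell]$.}
{Are there pairs $(a_{i,j},b_{i,j})\in Q_{i,j}$ with $a_{i,j}\le a_{i+1,j}$ for all $i<\ell$ and $b_{i,j}\le b_{i,j+1}$ for all $j<\ell$?}

Chitnis~\cite{Chitnis} encodes this problem by edge-disjoint monotone paths with prescribed terminal pairs in a directed grid. A perfect matching can describe such paths, but it does not control how the terminals are paired. Our idea is to reward the paths for meeting at admissible nodes, and to let each meeting consume a part of $k'$. The parts are chosen so that $k'$ can be used up only by one meeting in each cell. A conservation argument then forces the paths into a grid pattern.

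\begin{theorem}\label{thm:planar}
\RAP{} is W[1]-hard for the parameter $k'$, even for red-blue instances on planar graphs of maximum degree~$3$.
\end{theorem}
\begin{proof}
After shifting the values and increasing $d$ by two, we may assume that $Q_{i,j}\subseteq\{2,\dots,d-1\}^2$. Consider the grid with node set $[\ell d]^2$ and arcs pointing east and north. \emph{Block} $(i,j)$ consists of the nodes $((j-1)d+a,(i-1)d+b)$ with $a,b\in[d]$. Such a node is \emph{marked} if $(a,b)\in Q_{i,j}$.

We add $4\ell$ half-arcs on the boundary. For each $i$, there is an \emph{entry} from the west into $(1,(i-1)d+1)$ and an \emph{exit} to the east from $(\ell d,id)$. For each $j$, there is an entry from the south into $((j-1)d+1,1)$ and an exit to the north from $(jd,\ell d)$. A \emph{flow} is a set of arcs that includes all entries and exits and has equal in- and out-degree at every node. A node is \emph{full} if the flow contains four arcs at it.

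Let $N=\ell^2$, and number the blocks $0,\dots,N-1$. The marked nodes in block number $c$ have \emph{size} $s_c=2^N+2^c$. We set
\[
k'=\sum_{c=0}^{N-1}s_c=(N+1)2^N-1 .
\]

To obtain $G$, replace each node by a hexagon $p_W\,z\,p_S\,p_E\,z'\,p_N$ with the chord $zz'$; see Figure~\ref{fig}(c). The \emph{in-ports} $p_W,p_S$ and the vertex $z'$ belong to $U$. The \emph{out-ports} $p_E,p_N$ and the vertex $z$ belong to $V$. Each grid arc becomes an edge between the corresponding ports. The ports of entries and exits get no outer edge, and all other ports that point out of the grid are deleted. Equally many in-ports and out-ports are deleted, so the graph is balanced.

Subdivide each chord and each arc edge into a path of three edges. At a marked node of size $s$, subdivide $p_Np_W$ so that the hexagon becomes a cycle of length $2s$, and color this \emph{marked cycle} alternately red and blue. All other edges are red. The graph is planar and bipartite, has maximum degree~$3$, and is built in time $2^{O(\ell^2)}d^{O(1)}$. We set $k=n-k'$.

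\begin{claim}\label{cl:flow}
$G$ has a $k$-split if and only if there are a flow and a set of full marked nodes whose sizes sum to exactly $k'$.
\end{claim}
\begin{proof}
Subdividing an edge into a path of odd length preserves the perfect matchings, so we may describe them before subdivision. Given a perfect matching, take the arcs and half-arcs whose ports are matched inside their own gadgets. Since $z$ and $z'$ lie on opposite sides, each gadget matches equally many in-ports and out-ports internally. So these arcs form a flow. Conversely, every flow arises in this way. Match the edges of all arcs outside the flow, and use the chord at each node without flow. At a node with one incoming and one outgoing flow arc, match the two ports to $z$ and $z'$. At a full node, use every second edge of the hexagon.

In a $k$-split, $F_1\cup F_2$ consists of disjoint alternately colored cycles with $2k'$ vertices in total. Only vertices of marked cycles have blue edges, and after subdivision no further edge joins two such vertices. So these cycles are marked cycles. Their nodes have total size $k'$ and are full in the flow of the perfect matching $S\cup F_1$. Conversely, take a flow and full marked nodes of total size $k'$. Let $F_1$ and $F_2$ be the red and the blue edges of their cycles, and let $S$ be the part of the flow's perfect matching outside these cycles. This is a $k$-split.
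\end{proof}

\begin{claim}\label{cl:sum}
A set of marked nodes has total size $k'$ if and only if it contains exactly one node from each block.
\end{claim}
\begin{proof}
One direction is the definition of $k'$. A set of total size $k'<(N+1)2^N$ has at most $N$ nodes. The sum of their terms $2^c$ is congruent to $2^N-1$ modulo $2^N$, so it has at least $N$ ones in binary. A sum of at most $N$ powers of two has that many ones only if there are $N$ terms and they are distinct.
\end{proof}

\begin{claim}\label{cl:grid}
Some flow has a full marked node in every block if and only if the tiling instance has a solution.
\end{claim}
\begin{proof}
Take a solution, and choose the corresponding marked nodes. For each $i$, route a path from the $i$th western entry through the blocks $(i,1),\dots,(i,\ell)$. In each block it moves north along the first column until it reaches the row of the chosen node, and then it moves east. At the end it moves north along column $\ell d$ to its exit. This is possible because $b_{i,1}\le\dots\le b_{i,\ell}$. Route a path from each southern entry symmetrically.

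Paths of the first kind use vertical arcs only in the boundary columns of blocks, and horizontal arcs only in their interior rows. Paths of the second kind use vertical arcs only in interior columns, and horizontal arcs only in boundary rows. So the paths are arc-disjoint. They form a flow in which every chosen node is full.

Conversely, take a flow and a full marked node in each block. Let $e(i,j)$ be the number of flow arcs that leave block $(i,j)$ to the east, and put $e(i,0)=1$. For $0\le i,j\le\ell$ define
\[
h(i,j)=\sum_{i'=1}^{i}\bigl(e(i',j)-1\bigr).
\]
Clearly $h(0,j)=h(i,0)=h(i,\ell)=0$. Also $h(\ell,j)=0$, because the first $j$ columns of blocks have $\ell+j$ entries and $j$ northern exits.

Block $(i,j)$ receives $1+h(i,j-1)-h(i-1,j-1)$ units from the west. By conservation in the blocks below it, it receives $1+h(i-1,j-1)-h(i-1,j)$ units from the south. The grid is acyclic, so the flow splits into arc-disjoint paths from entries to exits. Two of them pass through the full node, so the block receives at least two units. Adding the two expressions gives
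\[
h(i,j-1)\ge h(i-1,j)\qquad\text{for all }i,j\in[\ell].
\]
Thus $h$ is monotone along each anti-diagonal of $\{0,\dots,\ell\}^2$, and it vanishes at both ends. Hence $h=0$, and exactly one unit crosses each side of each block.

It follows that exactly two paths meet a block, and that both visit its chosen node. The path that crosses from block $(i,j)$ into block $(i,j+1)$ therefore visits the chosen nodes of both. It never moves south, so $b_{i,j}\le b_{i,j+1}$. In the same way $a_{i,j}\le a_{i+1,j}$.
\end{proof}

The three claims and Lemma~\ref{lem:split} prove the theorem.
\end{proof}

The degree bound is optimal. Graphs of maximum degree~$2$ have treewidth at most~$2$, and \RAP{} is solvable in polynomial time on graphs of bounded treewidth~\cite{FHLW}.

The parameter in Theorem~\ref{thm:planar} is exponential in $\ell^2$. If larger costs are allowed, a different construction keeps it quadratic. It is given in Appendix~\ref{app:quadratic}.

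\begin{theorem}\label{thm:quadratic}
\textsc{Multicolored Clique} with $\ell$ classes reduces in polynomial time to \RAP{} on planar graphs with $k'=8\ell^2-3\ell$ and polynomially bounded nonnegative integer costs. Under SH, this case has no $2^{(k')^{O(1)}}n^{O((k')^{1/2-\varepsilon})}$-time algorithm for any $0<\varepsilon<1/2$.
\end{theorem}

We do not know whether the exponent $O(\sqrt{k'})$ can be attained on planar graphs.

\section{Determinants and Cubic Graphs}\label{sec:cubic}

In this section we compare \RAP{} in both directions with a special case of \BCSP{}. Neither reduction increases the parameter.

\problem{Cubic CSP}
{A connected, simple, $3$-regular bipartite graph $H$ with $t$ vertices on each side, a domain $[d]$, and a relation $R_{\alpha\beta}\subseteq[d]^2$ for each edge $\alpha\beta$. We call $t$ the \emph{order} of the instance.}
{Is there a map $\sigma\colon V(H)\to[d]$ with $(\sigma(\alpha),\sigma(\beta))\in R_{\alpha\beta}$ for every edge $\alpha\beta$?}

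\begin{theorem}\label{thm:count}
Let all costs lie in $\{0,\dots,W\}\cup\{\infty\}$, where $W\ge1$, and let $t=\min\{k,k'\}$. A randomized algorithm solves \RAP{} with bounded error in time $2^{O(t\log t)}(nW)^{O(1)}$, given an oracle that counts the solutions of \CCSP{} instances of order at most $t$ with domain $[n]$.
\end{theorem}

\begin{theorem}\label{thm:converse}
\CCSP{} of order $t$ with domain $[d]$ reduces in polynomial time to \RAP{} with $k=t$ and $n=4td$, and also to \RAP{} with $k'=t$ and $n=2td$. All costs lie in $\{0,1,3\}$.
\end{theorem}

For polynomially bounded integer costs and randomized algorithms, the two theorems place the best exponent of \RAP{} between those of deciding and of counting for \CCSP{}, up to an additive constant. So any lower bound for \RAP{} is also one for the counting problem, and any algorithm for \RAP{} is also one for the decision problem.

Let $w(t)$ be the largest pathwidth of a graph of maximum degree~$3$ on at most $2t$ vertices. An optimal path decomposition of $H$ can be found by trying all vertex orders. The usual dynamic program on it then counts the solutions in time $2^{O(t\log t)}d^{w(t)+O(1)}$. Fomin \& H{\o}ie~\cite{FH} prove that graphs of maximum degree~$3$ on $N$ vertices have pathwidth at most $N/6+o(N)$. The preprint of Gaspers~\cite[Theorem~1.1(a)]{Gaspers} replaces $1/6$ by $\frac{3}{4\pi}\arccos\frac56<0.14$. This gives the following running time.

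\begin{corollary}\label{cor:alg}
In the setting of Theorem~\ref{thm:count}, \RAP{} can be solved without an oracle in randomized time $2^{O(t\log t)}n^{w(t)}(nW)^{O(1)}$. Here $w(t)\le t/3+o(t)$ by~\cite{FH}, and $w(t)\le0.28t+O(1)$ by~\cite{Gaspers}.
\end{corollary}

The proof of Theorem~\ref{thm:count} describes the feasible pairs by a sum of products of three minors, and then makes all three minors small. It draws on three known techniques: reading off matchability from an inverse matrix, as in Rabin \& Vazirani~\cite{RV}; color coding~\cite{AYZ}; and expansion into homomorphism counts, as in Curticapean, Dell \& Marx~\cite{CDM}.

Fix partitions $U=U_1\cup\dots\cup U_t$ and $V=V_1\cup\dots\cup V_t$. Number each side by $1,\dots,n$ so that its classes are consecutive intervals, in this order. A pair $(X,Y)$ with $X\subseteq U$ and $Y\subseteq V$ is \emph{colorful} if it contains exactly one vertex from each of the $2t$ classes. For a $U\times V$ matrix $A$, let $A[X,Y]$ be the submatrix with rows $X$ and columns $Y$. We write $\bar X=U\setminus X$ and $\bar Y=V\setminus Y$.

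\begin{lemma}\label{lem:minors}
Let $B_0,B_1,B_2$ be $U\times V$ matrices over a prime field $\mathbb F_p$. With the oracle of Theorem~\ref{thm:count}, the sum
\[
\Phi=\sum_{(X,Y)\text{ colorful}}\det B_0[X,Y]\,\det B_1[X,Y]\,\det B_2[X,Y]
\]
can be computed in time $2^{O(t\log t)}(np)^{O(1)}$.
\end{lemma}
\begin{proof}
By the Leibniz formula, $\Phi$ is the sum, over all permutations $\pi_0,\pi_1,\pi_2$ of $[t]$, of $\operatorname{sgn}(\pi_0\pi_1\pi_2)$ times
\begin{equation}\label{eq:Z}
\sum_{u_1\in U_1,\dots,u_t\in U_t}\ \sum_{v_1\in V_1,\dots,v_t\in V_t}\ \prod_{h=0}^2\prod_{i=1}^tB_h[u_i,v_{\pi_h(i)}].
\end{equation}
The three permutations define a $3$-regular bipartite multigraph on $2t$ vertices. Label its edge from $i$ to $\pi_h(i)$ by the matrix $B_h$, with the entries outside $U_i\times V_{\pi_h(i)}$ set to zero. Then~\eqref{eq:Z} is the sum, over all maps from the vertices to $[n]$, of the product of the selected matrix entries.

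We first remove parallel edges. A triple edge is a component, and we evaluate it directly. A double edge $\alpha\beta$ lies on a path $\beta'\alpha\beta\alpha'$. Summing over the values of $\alpha$ and $\beta$ replaces these two vertices by one edge $\alpha'\beta'$, whose matrix is computable in polynomial time. The multigraph remains $3$-regular and bipartite. After at most $t$ steps it is simple, and the sum is a product over its components.

For each component, regard the entries as integers in $\{0,\dots,p-1\}$. Write each matrix as $\sum_{j<b}2^jR_j$ with $0/1$ matrices $R_j$, where $b=\lceil\log_2p\rceil$. Expanding the product expresses the value of the component as a linear combination of at most $b^{3t}$ oracle answers. Finally, $b^{3t}\le(3t)!\,e^b=2^{O(t\log t)}p^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The case $t=0$ amounts to ordinary assignment problems, so let $t\ge1$. It suffices to compute the optimal value $\mathrm{OPT}$. An optimal pair is then found by setting the values $c_h(e)$ to $\infty$ one at a time and keeping each change that preserves $\mathrm{OPT}$, with repetition to control the error. We replace $\infty$ and the costs of missing edges by $2nW+1$ and increase $W$ accordingly. So we may assume that $G=K_{n,n}$ and that all costs are finite.

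Put $c_0=c_1+c_2$. For $h=0,1,2$, let $A_h$ be the $U\times V$ matrix with entries $x_{h,e}\,y^{c_h(e)}$, where $y$ and the $x_{h,e}$ are indeterminates. Assign each vertex independently and uniformly to one of the $t$ classes on its side, and define
\[
P=\sum_{(X,Y)\text{ colorful}}
\begin{cases}
\det A_0[X,Y]\,\det A_1[\bar X,\bar Y]\,\det A_2[\bar X,\bar Y]&\text{if }t=k,\\
\det A_0[\bar X,\bar Y]\,\det A_1[X,Y]\,\det A_2[X,Y]&\text{otherwise.}
\end{cases}
\]
Each term in the expansion of $P$ corresponds to a matching $S$ with $k$ edges and two perfect matchings $F_1,F_2$ of $G-V(S)$. Its coefficient is $\pm1$, and its degree in $y$ is the cost of the feasible pair $(S\cup F_1,S\cup F_2)$. The $x$-variables of the term determine $(S,F_1,F_2)$, so nothing cancels over any field. In particular, $P$ contains no power of $y$ below $y^{\mathrm{OPT}}$.

Fix an optimal pair and a set $S$ of $k$ of its common edges. The corresponding term occurs in $P$ if one particular pair $(X,Y)$ is colorful. This has probability $(t!/t^t)^2\ge e^{-2t}$. In that event, the coefficient of $y^{\mathrm{OPT}}$ is a nonzero polynomial of degree at most $2n$ in the $x$-variables.

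The degree of $P$ in $y$ is at most $D=2nW$. Take a prime $p$ between $10n(D+1)$ and $20n(D+1)$, and substitute independent uniform elements of $\mathbb F_p$ for the $x$-variables. By the Schwartz--Zippel lemma, the coefficient of $y^{\mathrm{OPT}}$ becomes zero with probability at most $2n/p$. By the same lemma, one of the matrices $A_h$ is singular at one of the points $y=1,\dots,D+1$ with probability at most $3n(D+1)/p$. We abandon the trial if a singular matrix occurs. The two probabilities add up to at most $1/2$.

For an invertible matrix $A$, define $A^*[u,v]=(-1)^{u+v}A^{-1}[v,u]$. Jacobi's identity for complementary minors states that
\[
\det A[\bar X,\bar Y]=\det A\cdot\det A^*[X,Y]\qquad\text{whenever }|X|=|Y|.
\]
Hence each of the $D+1$ values of $P$ is a known multiple of a sum $\Phi$ as in Lemma~\ref{lem:minors}. The three matrices are $A_0,A_1^*,A_2^*$ if $t=k$, and $A_0^*,A_1,A_2$ otherwise. We compute these values, interpolate, and record the lowest exponent of $y$ with a nonzero coefficient, if there is one. This exponent is never below $\mathrm{OPT}$, and it equals $\mathrm{OPT}$ with probability at least $e^{-2t}/2$. The minimum over $O(e^{2t})$ trials is $\mathrm{OPT}$ with probability at least $2/3$.
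\end{proof}

For the converse, we let the three minors check the three perfect matchings of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By K\H{o}nig's theorem, $E(H)$ splits into perfect matchings $E_0,E_1,E_2$. Let $\Omega=V(H)\times[d]$. For $h=0,1,2$, let $\Gamma_h$ be the graph on $\Omega$ that joins $(\alpha,a)$ to $(\beta,b)$ whenever $\alpha\beta\in E_h$ and $(a,b)\in R_{\alpha\beta}$. Call $Z\subseteq\Omega$ \emph{good} if $|Z|=2t$ and each of $\Gamma_0[Z],\Gamma_1[Z],\Gamma_2[Z]$ has a perfect matching.

A solution $\sigma$ gives the good set $\{(\alpha,\sigma(\alpha)):\alpha\in V(H)\}$. Conversely, a good set has equally many elements in $\{\alpha\}\times[d]$ and in $\{\beta\}\times[d]$ for each edge $\alpha\beta$. As $H$ is connected, it has exactly one element for each vertex, and so it describes a solution.

We use edges of types $0$, $1$ and $2$, with costs $(1,1)$, $(0,3)$ and $(3,0)$, respectively. All other edges cost $(3,3)$, and the threshold is $2k$. A common edge costs $2$ if it has type~$0$, and more otherwise. So a feasible pair meets the threshold if and only if it has exactly $k$ common edges, all of type~$0$, and for $h=1,2$ the other edges of $M_h$ have type $h$.

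\emph{Parameter $k$.} For each $\omega\in\Omega$, take a $4$-cycle $\omega^0\omega^1\omega^*\omega^2$ whose edges have types $1,2,1,2$ in this order. For $h=0,1,2$, put a copy of $\Gamma_h$ with edges of type $h$ on the vertices $\omega^h$. The graph is bipartite with $n=4td$, and we set $k=t$. In a pair that meets the threshold, the common edges cover a set $\{\omega^0:\omega\in Z\}$ with $|Z|=2t$. The matching $M_1$ must contain $\omega^*\omega^2$ for all $\omega$, and $\omega^0\omega^1$ for all $\omega\notin Z$. Its remaining edges of type~$1$ form a perfect matching of the copy of $\Gamma_1[Z]$. The argument for $M_2$ is symmetric, so $Z$ is good. The same description builds a pair from any good set.

\emph{Parameter $k'$.} Put $\Gamma_1$ and $\Gamma_2$ on $\Omega$, with edges of types $1$ and $2$. They share no edge because $H$ is simple. Join each $\omega$ to a new vertex $\omega'$, and put a copy of $\Gamma_0$ on the new vertices. All these further edges have type~$0$. The graph is bipartite with $n=2td$, and we set $k'=t$. In a pair that meets the threshold, the vertices not covered by common edges form a set $Z\subseteq\Omega$ of size $2t$, which is perfectly matched in $\Gamma_1$ and in $\Gamma_2$. Every $\omega\notin Z$ is matched to $\omega'$, so the other common edges form a perfect matching of the copy of $\Gamma_0[Z]$. Thus $Z$ is good, and again every good set gives such a pair.
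\end{proof}

It remains open whether the oracle in Theorem~\ref{thm:count} can be replaced by a decision oracle. We also do not know whether the exponent of Corollary~\ref{cor:alg} can be reached deterministically, or for costs given in binary.

\appendix

\section{A Sparse Encoding of Satisfiability}\label{app:sat}

The following lemma is a uniform version, with a weaker logarithmic factor, of the embedding of Marx~\cite{Marx}. Curticapean et al.~\cite{CDNW} use routing networks for the same purpose. We claim no novelty for it, and include a proof because $r$ has to grow with the formula.

\begin{lemma}\label{lem:sat}
Given a 3-CNF formula with $M$ clauses and an integer $2\le r\le M$, one can construct in time $2^{O(M/r)}M^{O(1)}$ an equivalent \BCSP{} instance with $O(r\log^2r)$ constraints and domain size $2^{O(M/r)}$.
\end{lemma}
\begin{proof}
By repeating literals and clauses, assume that each clause has three literals and that $r$ divides $M$. Split the $3M$ occurrences of variables into $r$ blocks of size $b=3M/r$, each consisting of whole clauses. Order the occurrences by variable name, breaking ties arbitrarily.

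Batcher's network~\cite{Batcher} sorts $r$ items with $O(r\log^2r)$ comparators. A sorting network also sorts $r$ blocks of equal size if each comparator merges its two blocks and returns the lower and the upper half; see~\cite{BS}. Run the network in this way on our blocks. Every wire segment then carries a known set of $b$ occurrences.

Introduce a CSP variable for each input block, for each comparator, and for each pair of consecutive output blocks. Its values are the truth assignments to the at most $2b$ occurrences that it holds. Variables joined by a wire segment must agree on the occurrences of that segment. An input variable must satisfy its clauses. An output variable must give equal values to occurrences of the same Boolean variable. We absorb these unary conditions into incident constraints, and output a fixed no-instance if a relation becomes empty.

The occurrences of each Boolean variable are consecutive in the output. So a solution gives them all the same value, and it defines a satisfying assignment. Conversely, a satisfying assignment defines a solution.
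\end{proof}

\section{A Planar Reduction with a Quadratic Parameter}\label{app:quadratic}

We prove Theorem~\ref{thm:quadratic}. An instance of \textsc{Multicolored Clique} is a graph with vertex classes $C_1,\dots,C_\ell$, and the question is whether some clique meets every class. We assume that $\ell\ge2$ and that each class has $d$ vertices. Number the vertices $1,\dots,N$, where $N=\ell d$. A vertex $x$ is \emph{compatible} with $v\in C_i$ if $x=v$, or if $x$ is a neighbor of $v$ outside $C_i$. We first build a routing problem in which some arcs can only be used together, and then translate it into matchings.

\paragraph{The routing problem.}
For each class $C_i$, take a \emph{strip}. This is a grid with rows $0,\dots,4d+1$, numbered from north to south, and columns $1,\dots,4N$. Columns $4x-3,\dots,4x$ form \emph{section} $x$, and the \emph{wall} of this section runs between its two middle columns. For $a\in[d]$, rows $4a-3,\dots,4a$ form \emph{lane} $a$. Rows $0$ and $4d+1$ count as lanes $0$ and $d+1$.

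Odd columns are directed south, and even columns north. Rows $1,\dots,4d$ are directed east. Rows $0$ and $4d+1$ are directed west and have no arcs between different sections. Each strip has a source with arcs to the western ends of rows $1,\dots,4d$, and a sink with arcs from their eastern ends. The strips are stacked from north to south. Put $K=2(d+1)\ell^2$.
\begin{itemize}
\item A vertical arc between two different lanes costs $1$.
\item For $a\in[d]$, the arc of row $4a-3$ across a wall is a \emph{toll arc} and costs $K+1$. All remaining arcs cost~$0$.
\item The other three arcs of lane $a$ across wall $x$ form a \emph{triple} if $x$ is compatible with the $a$th vertex of $C_i$. Otherwise they are deleted.
\item For $i<\ell$, the arcs across wall $x$ in the last row of strip $i$ and in row $0$ of strip $i+1$ form a \emph{pair}.
\end{itemize}
A \emph{routing} consists of a source--sink path in each strip and any number of directed cycles, all vertex-disjoint. It must contain each triple and each pair either completely or not at all. If it contains $P$ triples and $Q$ pairs, its \emph{size} is $5P+3Q$. Set
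\[
k'=5\ell^2+3\ell(\ell-1),\qquad T=(K+1)(\ell N-\ell^2)+K .
\]

\begin{claim}\label{cl:routing}
There is a multicolored clique if and only if some routing has size at most $k'$ and cost at most $T$.
\end{claim}
\begin{proof}
Take a multicolored clique, and suppose that it contains the $a$th vertex of $C_i$. The path in strip $i$ follows row $4a-1$. In a section $x$ whose vertex is not in the clique, it makes a detour over the toll arc of lane $a$. In the other sections it goes straight, and we add two directed rectangles. One lies on rows $0,4a-2$ and columns $4x-3,4x$. The other lies on rows $4a,4d+1$ and columns $4x-2,4x-1$. Together they cost $2(d+1)$. This routing has $\ell^2$ triples, $\ell(\ell-1)$ pairs and cost $T$.

Conversely, take a routing within both bounds. In each strip, the net eastward flow across a wall is one, and only two arcs cross the wall westward. So there are two cases at each wall. Either exactly one triple and both westward arcs are used, or no triple is used and a toll is paid. The tolls therefore cost at least $(K+1)(\ell N-P)$, which forces $P\ge\ell^2$. The size bound then gives $Q\le\ell(\ell-1)$.

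Call $x$ \emph{complete} if a triple is used at wall $x$ in every strip. A complete $x$ has $\ell$ triples and $\ell-1$ pairs. Any other $x$ has at least as many pairs as triples, because a proper subset of $j$ vertices of a path meets at least $j$ edges. So at least $P-Q\ge\ell$ vertices are complete. Any $\ell$ of them exhaust the size bound. Hence exactly $\ell$ are complete and $P=\ell^2$, and the vertical arcs cost at most $K$ in total.

Consider a section of a strip with a used triple in lane $a$. Exactly one unit enters the section from the west, say in lane $a'$, and exactly one leaves it to the east, say in lane $a''$. West of the wall, three units travel from lanes $0$, $d+1$ and $a'$ to lane $a$. East of it, three units travel from lane $a$ to lanes $0$, $d+1$ and $a''$. The vertical arcs of this section thus cost at least
\[
2(d+1)+|a-a'|+|a-a''| .
\]
There are $\ell^2$ such sections. So $a'=a=a''$ in each of them, and no lane is changed in any other section. All used triples of strip $i$ therefore lie in one lane, which represents a vertex $v_i\in C_i$. Each complete vertex is compatible with all of $v_1,\dots,v_\ell$, and if it lies in $C_j$ it must equal $v_j$. The complete vertices are thus $v_1,\dots,v_\ell$, and they are pairwise adjacent.
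\end{proof}

\paragraph{The matching instance.}
Replace each grid node $w$ by an edge $w^-w^+$ with $w^+\in U$ and $w^-\in V$. A source $w$ becomes a single vertex $w^+$, and a sink $w$ a single vertex $w^-$. An arc $(v,w)$ outside the triples and pairs becomes the edge $v^+w^-$. The incoming arcs at each grid node are consecutive, so this preserves planarity.

Now let $(v_1,w_1),\dots,(v_r,w_r)$ be a triple or a pair, listed from north to south. Replace it by a \emph{switch}. This is a cycle $y_1\dots y_{2r-1}z_{2r-1}\dots z_1$ with the chords $y_{2j}z_{2j}$ for $1\le j<r$. Join $v_j^+$ to $y_{2j-1}$, and $z_{2j-1}$ to $w_j^-$, by paths of length two. The replaced arcs are parallel and adjacent in the drawing, so the graph stays planar. It is bipartite and balanced, with $y_{2j-1}\in U$ and $z_{2j-1}\in V$.

The edges of each switch cycle have the costs $(0,T+1)$ and $(T+1,0)$ alternately. Subdivide every other edge into a path of length $2k'+1$. If the edge represents an arc of cost $c$, then the first edge of this path costs $(c,0)$. All remaining edges cost $(0,0)$. The threshold is $T$.

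Take a feasible pair of cost at most $T$. If the two matchings differed on a subdivided edge, they would differ on all of its $2k'+1$ edges. So they agree outside the switch cycles. A vertex of a switch cycle is therefore matched within the cycle by both matchings or by neither. In the first case the costs force the two matchings to use different edges, so both of its neighbors on the cycle are matched within the cycle as well. Each switch is thus in one of two states.
\begin{itemize}
\item No cycle edge is used. The chords are used, and the middle vertices of the attached paths are matched towards the cycle. The switch covers none of the vertices $v_j^+,w_j^-$.
\item The cycle is $M_1$-$M_2$-alternating. The middle vertices are matched away from the cycle, so the switch covers all the vertices $v_j^+,w_j^-$. It adds $2r-1$ to $|M_1\setminus M_2|$.
\end{itemize}
Select the arcs whose edges are used, and the arcs of all switches in the second state. Every grid node then has one incoming and one outgoing arc or none, and every source and sink has one arc. These arcs form a routing of size $|M_1\setminus M_2|$ and cost $c_1(M_1)+c_2(M_2)$. Conversely, the same description turns every routing into a pair of perfect matchings with these two values. By Claim~\ref{cl:routing}, the reduction is correct.

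\paragraph{The lower bound.}
Split the $M$ clauses of a 3-CNF formula evenly into $\ell$ groups. Let class $C_i$ consist of the satisfying assignments to the variables of group $i$, join consistent assignments from different classes, and pad the classes with isolated vertices. This is an equivalent \textsc{Multicolored Clique} instance with $d=2^{O(M/\ell)}$.

Suppose that time $2^{O((k')^c)}n^{O((k')^{1/2-\varepsilon})}$ suffices for \RAP{}, where $c\ge1$. With $\ell=\lceil M^{1/(4c)}\rceil$, the formula is decided in time $2^{O(M^{1/2}+M^{1-\varepsilon/(2c)})}$. This contradicts SH and completes the proof of Theorem~\ref{thm:quadratic}. \qed

\end{document}
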